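# A short proof that spectrally stable viscous roll waves are nonlinearly stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues and Zumbrun proved that every diffusively spectrally stable roll wave of the viscous St. Venant equations is nonlinearly stable in the space-modulated sense. Their proof combines energy estimates with periodic weights and the modulation theory of Johnson, Noble, Rodrigues and Zumbrun. We give a short, self-contained proof that invokes neither. It uses one unweighted energy inequality, one semigroup estimate and an explicit ordinary differential equation for the phase.

## 1. Introduction

### 1.1 The theorem

Fix $F,\nu>0$. In a frame moving with speed $c$, with $D=\partial_t-c\partial_x$, the Lagrangian St. Venant equations are

$$
D\tau=u_x,\qquad Du+\Big(\frac{\tau^{-2}}{2F^2}\Big)_x=1-\tau u^2+\nu(\tau^{-2}u_x)_x. \tag{1}
$$

A *roll wave* is a smooth, nonconstant, $\Xi$-periodic stationary solution $\bar U=(\bar\tau,\bar u)$ with $\bar\tau>0$. Necessarily $c\neq0$. Otherwise $\bar u$ is constant and $\bar\tau$ solves a scalar autonomous first-order equation, so it is monotone.

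The linearization at $\bar U$ is

$$
L\binom{\tau}{u}=\binom{c\tau_x+u_x}{cu_x+(\alpha\tau+\nu\bar\tau^{-2}u_x)_x-\bar u^2\tau-2\bar\tau\bar u\,u},
\qquad \alpha=\bar\tau^{-3}(F^{-2}-2\nu\bar u').
$$

Let $\mathbb T=\mathbb R/\Xi\mathbb Z$ and $B=[-\pi/\Xi,\pi/\Xi]$. For $\xi\in B$, the Bloch operator $L_\xi=e^{-i\xi x}Le^{i\xi x}$ acts on $L^2(\mathbb T)$. The wave is *diffusively spectrally stable* if:

- **(D1)** $\sigma(L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
- **(D2)** $\sigma(L_\xi)\subset\{\operatorname{Re}\lambda\le-\theta\xi^2\}$ for some $\theta>0$ and all $\xi\in B$.
- **(D3)** $0$ is an eigenvalue of $L_0$ of algebraic multiplicity two.
- **(H)** The two eigenvalues $\lambda_1(\xi),\lambda_2(\xi)$ of $L_\xi$ that pass through $0$ have distinct derivatives at $\xi=0$.

For a function space $\mathcal X$, the space-modulated distance is

$$
\delta_{\mathcal X}(U,\bar U)=\inf_\Psi\ \|U\circ\Psi-\bar U\|_{\mathcal X}+\|\partial_x(\Psi-\mathrm{Id})\|_{\mathcal X}.
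$$

It is invariant under translations of $U$, so the choice of frame does not matter.

**Theorem.** *Assume (D1)–(D3) and (H), and let $K\ge3$ be an integer. There are $\varepsilon,C>0$ with the following property. If $\delta_0:=\delta_{L^1\cap H^K}(\tilde U_0,\bar U)\le\varepsilon$, then (1) has a unique global solution $\tilde U\in\tilde U_0+C([0,\infty);H^K)$ with initial value $\tilde U_0$. For all $t\ge0$ and $2\le p\le\infty$,*

$$
\delta_{H^K}(\tilde U(t),\bar U)\le C\delta_0(1+t)^{-1/4},\qquad
\delta_{L^p}(\tilde U(t),\bar U)\le C\delta_0(1+t)^{-\frac12(1-\frac1p)}.
$$

This contains the main theorem of Rodrigues and Zumbrun [RZ, Theorem 4.3], which asserts, for $K\ge4$, that $\delta_{H^K}$ stays below $C\delta_0$ and tends to zero. It also contains the $L^p$ rates they mention after that theorem.

### 1.2 The known proof

Johnson, Zumbrun and Noble [JZN] proved stability under localized perturbations, assuming the slope condition $\alpha>0$. Johnson, Noble, Rodrigues and Zumbrun [JNRZ] developed a general theory that allows nonlocalized phase shifts. Rodrigues and Zumbrun [RZ] removed the slope condition. I know of no other proof of the full theorem, and the recent account [RZ2] refers to this one.

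That proof has two parts.

1. In [RZ], a Kawashima-type energy is built from three gauge functions. One of them solves a periodic differential equation that averages the sign-changing coefficient $\alpha\bar\tau^2$. This gives resolvent bounds and a nonlinear damping estimate.
2. The rest is imported from [JNRZ]. There the semigroup is split into a phase part and a remainder. Each is estimated for localized data and, separately, for modulational data. The phase is then defined implicitly by a Duhamel equation with a time cutoff.

### 1.3 What is new

The contribution is the proof, which makes three simplifications.

**No gauges and no averaging.** In terms of the height $h=1/\tau$ and the effective velocity $u+\nu h_x$, the coefficient $\alpha$ does not appear, and the damping coefficient is positive at every point. One constant-coefficient energy serves both the linear and the nonlinear problem (Lemma 1).

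**One linear estimate.** We measure each Bloch component modulo the translation mode. A single inequality (Lemma 2) then covers localized data, nonlocalized phase shifts and the nonlinear source.

**An explicit phase.** The phase solves an ordinary differential equation, (12) below, that involves no semigroup, spectral projector or time cutoff. Its derivatives are band-limited, so they need only be estimated in $L^2$.

Several ideas come from earlier work.

- The effective velocity is classical [S, BD]. It has been used for viscous shocks in [VY, HH].
- Proving damping for $\tilde U-\bar U\circ\Psi^{-1}$ rather than $\tilde U\circ\Psi-\bar U$ is due to Zumbrun [Z].
- Our quotient norm is a fibrewise version of a norm of Rodrigues [R].
- Our phase equation is a spatially distributed analogue of the gradient-descent phase used for fronts in [KS].
- The cancellation (15), the rescaling of the critical $2\times2$ block, the passage from damping to resolvent bounds and the form of the final bootstrap follow [JZN, JNRZ, RZ].

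No result of these papers is used without proof. We do not treat the finer Whitham asymptotics of [JNRZ], which are not part of the theorem.

### 1.4 Notation and standard tools

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, the latter linear in its second argument. The measure on $\mathbb T$ has mass one. Implicit constants depend only on the wave, the equation and $K$. The constant $\theta>0$ may decrease from line to line.

**Operators.** We use the Floquet inclusion $\sigma(L_\xi)\subset\sigma(L)$ and three textbook results.

- *Lumer–Phillips* [EN, II.3.15]. Let $\mathcal G$ be densely defined on a Hilbert space, with $\operatorname{Re}(W,\mathcal GW)\le C(W,W)$ and $\lambda-\mathcal G$ onto for some $\lambda>C$. Then $\mathcal G$ generates a $C_0$-semigroup of norm at most $e^{Ct}$.
- *Gearhart–Prüss* [EN, V.1.11]. A $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\operatorname{Re}\lambda>0$.
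- *Analytic perturbation* [Ka, Ch. VII]. For closed operators with a common domain that depend polynomially on $\xi$, the resolvent is analytic in $(\lambda,\xi)$, as a map into that domain. The Riesz projector of an isolated finite group of eigenvalues is likewise analytic in $\xi$.

**Sobolev calculus.** For $k\ge1$, let $\mathcal M^k$ be the space of $a\in W^{k-1,\infty}$ with $\partial^ka\in L^2+L^\infty$. It contains $W^{k,\infty}$ and $H^k$, and it is stable under products and under composition with smooth functions. By Leibniz' rule its elements multiply $H^j$ for $0\le j\le k$, and

$$
\|\partial^k(ag)-a\,\partial^kg\|\lesssim\|a\|_{\mathcal M^k}\big(\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\big). \tag{2}
$$

If $\Psi'\ge\frac12$ and $\Psi'$ is bounded in $W^{K-1,\infty}$, then $g\mapsto g\circ\Psi$ is an isomorphism of $L^1$ and of $H^j$, $0\le j\le K$, with uniform bounds.

**Bloch transform.** Put $\hat g(\xi)=\int e^{-i\xi x}g\,dx$ and

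$$
\check g(\xi,x)=\Xi\sum_{j\in\mathbb Z}e^{-i\xi(x+j\Xi)}g(x+j\Xi),\qquad\text{so that}\qquad g(x)=\frac1{2\pi}\int_Be^{i\xi x}\check g(\xi,x)\,d\xi .
$$

This transform commutes with multiplication by periodic functions and turns $\partial_x$ into $\partial_x+i\xi$. It satisfies $\langle1,\check g(\xi)\rangle=\hat g(\xi)$ and $\|\check g\|_{L^2(B;H^s(\mathbb T))}\simeq\|g\|_{H^s}$. Directly from the definition, with $I_j=(j\Xi,(j+1)\Xi)$,

$$
\|\check g(\xi)\|_{L^1(\mathbb T)}\le\|g\|_{L^1},\qquad \|\check g(\xi)\|_{H^2(\mathbb T)}\lesssim\sum_j\|g\|_{H^2(I_j)}. \tag{3}
$$

Let $P$ be the Fourier projection onto frequencies in $B$. We call $g\in PL^2$ *band-limited*. For such $g$ we have $\check g(\xi,x)=\hat g(\xi)$, and $\|g\|_{H^s}\le C_s\|g\|$ for every $s$.

## 2. Damping without weights

With $h=1/\tau$, the first equation of (1) reads $Dh=-h^2u_x$. The viscous term therefore equals $-\nu(Dh)_x$, and (1) is equivalent to

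$$
Dh+h^2u_x=0,\qquad D(u+\nu h_x)+\Big(\frac{h^2}{2F^2}\Big)_x=1-\frac{u^2}{h}. \tag{4}
$$

The pressure term is $\frac{h}{\nu F^2}\big((u+\nu h_x)-u\big)$, so it damps $u+\nu h_x$ at every point.

Both the linearization of (4) and the difference of two approximate solutions of (4) have the form

$$
\dot\eta+av_x+b\eta=r_1,\qquad \dot v+\nu\dot\eta_x+(d\eta)_x=\gamma\cdot Y+r_2, \tag{5}
$$

where $Y=(\eta,v)$, $\dot Y=DY$ and $a,d>0$. The next lemma concerns a fixed time, so we regard (5) as the definition of $\dot Y$. For $\epsilon>0$ set

$$
[Y]_k^2=\|\partial^{k-1}(v+\nu\eta_x)\|^2+\epsilon\|\partial^kv\|^2+\|Y\|^2 .
$$

This norm is translation invariant and equivalent to the $H^k$ norm. Its inner product is denoted $[\cdot,\cdot]_k$.

**Lemma 1.** *Let $k\ge1$. Suppose $a,b,d,\gamma$ are real and bounded by $M$ in $\mathcal M^k$, with $a,d\ge1/M$. There are $\epsilon,\theta,C>0$, depending only on $k,M,\nu$, such that (5) implies*

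$$
\operatorname{Re}[Y,\dot Y]_k\le-\theta\|Y\|_{H^k\times H^{k+1}}^2+C\|Y\|^2+C\|r\|_{H^k}^2
$$

*for all $Y\in H^k\times H^{k+1}$ and $r\in H^k$. Here $\langle\partial^kv,\partial^k\dot v\rangle$ means $-\langle\partial^{k+1}v,\partial^{k-1}\dot v\rangle$. For periodic coefficients, the same holds over one period for functions of the form $e^{i\xi x}\times$(periodic), uniformly in $\xi\in B$.*

*Proof.* Put $w_*=\partial^{k-1}(v+\nu\eta_x)$ and $v_*=\partial^{k+1}v$. Let

$$
A=\|Y\|_{H^k\times H^{k+1}},\qquad \ell=\|Y\|_{H^{k-1}\times H^k}+\|(\eta,v_x)\|_{L^\infty}+\|r\|_{H^k}.
$$

With errors measured in $L^2$, we have $\nu\partial^k\eta=w_*+O(\ell)$. In particular $A\lesssim\|w_*\|+\|v_*\|+\ell$.

By (2), the second equation of (5) gives

$$
\partial^{k-1}(\dot v+\nu\dot\eta_x)=-\frac d\nu\,w_*+O(\ell).
$$

Subtracting $\nu\partial^k\dot\eta$, computed from the first equation, gives

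$$
\partial^{k-1}\dot v=\nu a\,v_*+O(\|w_*\|+\ell).
$$

Also $\|\dot Y\|\lesssim A+\ell$. Hence, for $\epsilon\le1$,

$$
\operatorname{Re}[Y,\dot Y]_k\le-\frac{\|w_*\|^2}{M\nu}-\frac{\epsilon\nu}{M}\|v_*\|^2+C\epsilon\|w_*\|\,\|v_*\|+C(A+\ell)\ell .
$$

Fix $\epsilon$ so small that the first three terms form a negative definite quadratic form. The right side is then at most $-\theta A^2+C\ell^2$. By interpolation, $\ell\le\sigma A+C_\sigma\|Y\|+\|r\|_{H^k}$ for every $\sigma>0$. Taking $\sigma$ small finishes the proof. The argument over one period is identical. ∎

## 3. The linear estimate

Let $\mathbf e$ be the constant function $(1,0)$. For $W\in H^1(\mathbb T)$ define

$$
|W|_\xi=\inf_{z\in\mathbb C}\big(\|W-z\bar U'\|_{H^1}+|\xi z|\big)\le\|W\|_{H^1}.
$$

Thus a phase shift $z\bar U'$ is charged only for its derivative.

**Lemma 2.** *Each $L_\xi$ generates a $C_0$-semigroup on $H^1(\mathbb T)$. For $\xi\in B\setminus\{0\}$ and $t\ge0$,*

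$$
|e^{tL_\xi}W|_\xi\lesssim e^{-\theta\xi^2t}\big(|\xi|\,\|W\|_{L^1}+|\langle\mathbf e,W\rangle|\big)+e^{-\theta t}|W|_\xi .
$$

*Proof.* Up to compact terms, $L_\xi:H^{s+1}\times H^{s+2}\to H^s\times H^s$ is triangular with diagonal entries $c\partial_x$ and $\nu\bar\tau^{-2}\partial_x^2$. Since $c\ne0$, it is Fredholm of index zero. Its resolvent set is nonempty by (D2). So its spectrum consists of isolated eigenvalues with smooth eigenfunctions, and is the same on $L^2$ and $H^1$. The $L^2$-adjoint $L_\xi^*$ has the same structure.

For $|\xi|\le\xi_0$, with $\xi_0$ small, let $\Pi_\xi$ be the rank-two Riesz projector associated with $\lambda_1(\xi),\lambda_2(\xi)$. Both $\Pi_\xi$ and $\Pi_\xi^*$ are real-analytic in $\xi$ as maps $L^2\to H^1\times H^2$. For $|\xi|>\xi_0$ put $\Pi_\xi=0$.

**The critical part.** Translation invariance and conservation of mass give

$$
L_0\bar U'=0,\qquad \langle\mathbf e,L_\xi(\tau,u)\rangle=i\xi\,\langle1,c\tau+u\rangle. \tag{6}
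$$

In particular $L_0^*\mathbf e=0$. Since $\langle\mathbf e,\bar U'\rangle=0$, we can choose dual bases $q_1,q_2$ of $\operatorname{ran}\Pi_\xi$ and $p_1,p_2$ of $\operatorname{ran}\Pi_\xi^*$, analytic in $\xi$, with $q_1(0)=\bar U'$ and $p_2(0)=\mathbf e$.

Let $\mathsf M_{ij}(\xi)=\langle p_i,L_\xi q_j\rangle$. The first column and the second row of $\mathsf M(0)$ vanish. Moreover, by (6),

$$
\mathsf M_{21}'(0)=\partial_\xi\langle\mathbf e,L_\xi\bar U'\rangle\big|_{\xi=0}=0 .
$$

Therefore

$$
\begin{pmatrix}\xi&0\\0&1\end{pmatrix}\mathsf M(\xi)\begin{pmatrix}\xi&0\\0&1\end{pmatrix}^{-1}=\xi\,\mathsf A(\xi)
$$

with $\mathsf A$ analytic. The eigenvalues of $\mathsf A(\xi)$ are $\lambda_j(\xi)/\xi$, so those of $\mathsf A(0)$ are distinct by (H). After shrinking $\xi_0$, the matrices $\mathsf A(\xi)$ are uniformly diagonalizable. Then (D2) gives $|e^{t\xi\mathsf A(\xi)}|\lesssim e^{-\theta\xi^2t}$.

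Write $e^{tL_\xi}\Pi_\xi W=\beta_1(t)q_1+\beta_2(t)q_2$. We have $q_1=\bar U'+O(\xi)$ in $H^1$ and $p_2=\mathbf e+O(\xi)$ in $L^\infty$. Hence

$$
\begin{aligned}
|e^{tL_\xi}\Pi_\xi W|_\xi&\lesssim|\xi\beta_1(t)|+|\beta_2(t)|
\lesssim e^{-\theta\xi^2t}\big(|\xi\langle p_1,W\rangle|+|\langle p_2,W\rangle|\big)\\
&\lesssim e^{-\theta\xi^2t}\big(|\xi|\,\|W\|_{L^1}+|\langle\mathbf e,W\rangle|\big).
\end{aligned}
$$

**The remaining part.** For all $\xi\in B$ we have $\|(1-\Pi_\xi)\bar U'\|_{H^1}\lesssim|\xi|$, and therefore $\|(1-\Pi_\xi)W\|_{H^1}\lesssim|W|_\xi$. The operator $\mathcal L_\xi=L_\xi-\Pi_\xi$ agrees with $L_\xi$ on $\ker\Pi_\xi$. So it suffices to show that it generates a semigroup with

$$
\|e^{t\mathcal L_\xi}\|_{H^1\to H^1}\lesssim e^{-\theta t}\qquad\text{uniformly in }\xi\in B. \tag{7}
$$

By (D1)–(D3), $\mathcal L_\xi$ has no spectrum in $\operatorname{Re}\lambda\ge0$.

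Let $\bar h=1/\bar\tau$. For $W=(\tau,u)\in H^2\times H^3$ put $Y=T_\xi W:=e^{i\xi x}(-\bar h^2\tau,u)$. Linearizing (4) shows that $\dot Y=T_\xi L_\xi W-cY_x$ satisfies (5) with $r=0$ and

$$
a=\bar h^2,\qquad b=2\bar h\bar u',\qquad d=\bar h/F^2,\qquad \gamma=(\bar u^2/\bar h^2,\,-2\bar u/\bar h).
$$

We have $\operatorname{Re}[Y,Y_x]_1=0$ and $\|\Pi_\xi W\|_{H^1}\lesssim\|W\|$. So Lemma 1 gives

$$
\operatorname{Re}[T_\xi W,T_\xi\mathcal L_\xi W]_1\le-\theta\|W\|_{H^1\times H^2}^2+C\|W\|^2. \tag{8}
$$

The norms $[T_\xi\,\cdot\,]_1$ are uniformly equivalent to the $H^1$ norm. By Lumer–Phillips, $\mathcal L_\xi$ generates a semigroup bounded by $Ce^{Ct}$, uniformly in $\xi$. Its bounded perturbation $L_\xi$ is then a generator too.

Suppose $(\lambda-\mathcal L_\xi)W=g$ with $\operatorname{Re}\lambda\ge0$. Inequality (8) and the equation itself give, respectively,

$$
\|W\|_{H^1\times H^2}\lesssim\|W\|+\|g\|_{H^1},\qquad |\lambda|\,\|W\|\lesssim\|W\|_{H^1\times H^2}+\|g\|.
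$$

Thus $\|W\|_{H^1}\lesssim\|g\|_{H^1}$ for large $|\lambda|$. For bounded $\lambda$ the same bound follows from continuity and compactness, applied to $L_\xi-\Pi_\xi$ on $|\xi|\le\xi_0$ and to $L_\xi$ on $|\xi|\ge\xi_0$. The Gearhart–Prüss theorem, applied to the Hilbert direct sum of these semigroups over $\xi\in B$, gives (7). ∎

## 4. The phase

For a real function $\psi(x,t)$ write

$$
\Psi=\mathrm{Id}-\psi,\qquad\kappa=\psi_x,\qquad\omega=\psi_t,\qquad J=1-\kappa .
$$

Compositions and inverses are taken in $x$.

**Modulated waves are approximate solutions.** Suppose $\kappa,\omega$ are band-limited and small in $L^2$. We have $\partial_x\Psi^{-1}=J^{-1}\circ\Psi^{-1}$ and $\partial_t\Psi^{-1}=(\omega/J)\circ\Psi^{-1}$. Hence all $x$-derivatives of $\bar U\circ\Psi^{-1}$ are bounded.

Let $\mathcal R$ be the residual obtained by inserting $\bar U\circ\Psi^{-1}$ into (1) or (4). Then $\mathcal R\circ\Psi$ is a smooth function of $(x,\kappa,\omega,\kappa_x,\omega_x)$. It is periodic in $x$ and vanishes when its last four arguments vanish. Therefore

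$$
\|\mathcal R\|_{H^K}\lesssim\|(\kappa,\omega)\|. \tag{9}
$$

**The initial phase.** Fix $E$ with $\delta_0<E\le2\varepsilon$. Choose $\Theta=\mathrm{Id}-\chi$ such that

$$
\|\tilde U_0\circ\Theta-\bar U\|_{L^1\cap H^K}+\|\chi'\|_{L^1\cap H^K}\le E.
$$

Fix a real Schwartz function $\rho$ with $\int\rho=1$ and $\operatorname{supp}\hat\rho\subset B$. Set

$$
\psi_0=\rho*\chi,\qquad\Psi_0=\mathrm{Id}-\psi_0,\qquad U^\flat=\bar U\circ\Psi_0^{-1}.
$$

Then $\psi_0'$ is band-limited. Both $\psi_0'$ and $\chi-\psi_0=\int\rho(z)\big(\chi-\chi(\cdot-z)\big)\,dz$ are $O(E)$ in $L^1\cap H^K$. Since $\bar U=U^\flat\circ\Psi_0$,

$$
U^\flat\circ\Theta-\bar U=(\Theta-\Psi_0)\int_0^1(U^\flat)'\big(\Psi_0+s(\Theta-\Psi_0)\big)\,ds. \tag{10}
$$

The integral is bounded in $W^{K,\infty}$, so $(\tilde U_0-U^\flat)\circ\Theta$ is $O(E)$ in $L^1\cap H^K$. Thus

$$
\|\tilde U_0-U^\flat\|_{L^1\cap H^K}+\|\psi_0'\|_{L^1\cap H^K}\lesssim E. \tag{11}
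$$

By the usual local theory (see the Appendix), (1) has a unique maximal solution $\tilde U=(\tilde\tau,\tilde u)\in U^\flat+C_tH^K$. It satisfies $\tilde u-u^\flat\in L^2_{t,\mathrm{loc}}H^{K+1}$. It continues as long as $\|\tilde U-U^\flat\|_{H^K}+\|1/\tilde\tau\|_{L^\infty}$ stays bounded.

**The phase equation.** Let $\phi=\bar U'/\|\bar U'\|_{L^2(\mathbb T)}^2$. Put $V=\tilde U\circ\Psi-\bar U$ and $Z=JV$. We define $\psi$ by

$$
\boxed{\ \psi_t=P(\phi\cdot Z),\qquad\psi(0)=\psi_0.\ } \tag{12}
$$

This is an ordinary differential equation for $\psi-\psi_0$ in the open subset $\{\|\kappa\|_{L^\infty}<\frac12\}$ of $PL^2$. To solve it, write

$$
V=(\tilde U-U^\flat)\circ\Psi+(U^\flat\circ\Psi-\bar U) \tag{13}
$$

and use (10) with $\Psi$ in place of $\Theta$. This shows that $Z\in H^K$ depends continuously on $(t,\psi-\psi_0)$. As an element of $L^2$, $Z$ is locally Lipschitz in $\psi-\psi_0$, because $\tilde U_x$ is bounded. Picard's theorem gives a local $C^1$ solution, and $\kappa,\omega$ are band-limited.

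Set

$$
X=(Z,\kappa,\omega),\qquad n(t)=\|X(t)\|_{H^K}.
$$

The function $n$ is continuous. By (11), $n(0)+\|(Z,\kappa)(0)\|_{L^1}\lesssim E$.

Fix $n_*>0$ so small that $n\le n_*$ implies $|\kappa|\le\frac14$, $\tilde\tau\ge\frac12\min\bar\tau$ and (9). If $n\le n_*$ on a bounded interval $[0,T)$, then $\psi-\psi_0$ is Lipschitz in time there, and (13) bounds $\|\tilde U-U^\flat\|_{H^K}$. So both $\tilde U$ and $\psi$ continue past $T$. It remains to estimate $n$.

## 5. Proof of the theorem

In Steps 1–3 we work on a time interval, starting at $0$, on which $n\le n_*$.

### Step 1. The equation for $Z$

Write (1) as $\tilde U_t=\partial_xf(\tilde U,\tilde U_x)+G(\tilde U)$, where $G(\tau,u)=(0,1-\tau u^2)$. By the chain rule, $U=\tilde U\circ\Psi=\bar U+V$ satisfies

$$
JU_t+\omega U_x=\partial_xf(U,U_x/J)+JG(U).
$$

Since $J_t=-\omega_x$, this is

$$
Z_t+\omega\bar U'=\partial_x\big(f(U,U_x/J)-\omega V\big)+JG(U).
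$$

Substitute $V=Z/J$ and expand the flux and the source about $X=0$. We obtain

$$
Z_t+\omega\bar U'=LZ+\Lambda\kappa+N,\qquad N=\partial_xR+(0,Q), \tag{14}
$$

where $\Lambda\kappa=\partial_x(0,\nu\bar\tau^{-2}\bar u'\kappa)-\kappa\,G(\bar U)$. The remainders $R,Q$ are smooth functions of $(x,X,X_x)$. They are periodic in $x$ and affine in $X_x$, and they are $O(|X|^2+|X||X_x|)$.

For any smooth scalar function $g$, the profile equation $f(\bar U,\bar U')'=-G(\bar U)$ gives

$$
L(g\bar U')=\partial_x\big(g\,f(\bar U,\bar U')'+(0,\nu\bar\tau^{-2}\bar u'g_x)\big)+g\,G(\bar U)'=\Lambda g_x. \tag{15}
$$

Taking $g=e^{i\xi x}$ shows that the Bloch transform of $\Lambda\kappa$ is $\frac{\hat\kappa}{i\xi}L_\xi\bar U'$. Also $\hat\kappa_t=i\xi\hat\omega$. So (14) becomes

$$
W_t=L_\xi W+\check N,\qquad W:=\check Z+\frac{\hat\kappa}{i\xi}\,\bar U'. \tag{16}
$$

Put $\mathcal N(\xi,t)=\|(\check R,\check Q)(\xi,t)\|_{H^2(\mathbb T)}$. Since $H^2(I_j)$ is an algebra, $\|(R,Q)\|_{H^2(I_j)}\lesssim\|X\|_{H^3(I_j)}^2$. Summing over $j$ and using (3) gives the first of the bounds

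$$
\mathcal N(\xi,t)\lesssim n(t)^2,\qquad\|\check N\|_{H^1}\lesssim\mathcal N,\qquad|\langle\mathbf e,\check N\rangle|\le|\xi|\,\mathcal N. \tag{17}
$$

The other two follow from the form of $N$, whose first component is a derivative.

### Step 2. A bound for each Floquet exponent

Define

$$
m(\xi,t)=\|\check Z\|_{H^1(\mathbb T)}+|\hat\kappa|+|\hat\omega|,\qquad\Gamma(\xi,t)=|\xi|e^{-\theta\xi^2t}+e^{-\theta t}.
$$

Take $\theta$ so small that $\theta\le\frac12$ and $\theta\xi^2\le\frac12$ on $B$. We claim that

$$
m(\xi,t)\lesssim\mathcal B(\xi,t):=Ee^{-\theta\xi^2t}+e^{-\theta t}m(\xi,0)+\int_0^t\Gamma(\xi,t-s)\,\mathcal N(\xi,s)\,ds. \tag{18}
$$

*The bound for $W$.* By (14), $Z\in C_tH^3\cap C^1_tH^1$. So Duhamel's formula applies to (16) for almost every $\xi$. By (3) and $\langle\mathbf e,\bar U'\rangle=0$,

$$
|\xi|\,\|W(0)\|_{L^1}+|\langle\mathbf e,W(0)\rangle|\lesssim\|(Z,\kappa)(0)\|_{L^1}\lesssim E,\qquad|W(0)|_\xi\le m(\xi,0).
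$$

Lemma 2 and (17) now give $|W|_\xi\lesssim\mathcal B$.

*The bound for $\omega$.* Equation (12) says that $\hat\omega=\langle\phi,\check Z\rangle$. Since $\langle\phi,\bar U'\rangle=1$, pairing (16) with $\phi$ yields

$$
\hat\omega_t+\hat\omega=\langle\phi,L_\xi W+\check N\rangle=O(|W|_\xi+\mathcal N).
$$

For the last bound, note that for every $z$,

$$
\langle\phi,L_\xi W\rangle=\langle L_\xi^*\phi,W-z\bar U'\rangle+z\langle\phi,L_\xi\bar U'\rangle,\qquad L_\xi\bar U'=O(\xi).
$$

For $0\le\sigma\le\frac12$ we have $\int_0^te^{-(t-s)}e^{-\sigma s}ds\le2e^{-\sigma t}$. Integrating the equation for $\hat\omega$ therefore gives $|\hat\omega|\lesssim\mathcal B$.

*The bound for $Z$ and $\kappa$.* For $z\in\mathbb C$ put $z'=\frac{\hat\kappa}{i\xi}-z$. Then

$$
\check Z=(W-z\bar U')-z'\bar U',\qquad\hat\kappa=i\xi(z+z'),\qquad z'=\langle\phi,W-z\bar U'\rangle-\hat\omega .
$$

Taking the infimum over $z$ gives $m\lesssim|W|_\xi+|\hat\omega|$. This proves (18).

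Now let $\zeta(t)=\sup_{s\le t}(1+s)^{1/4}n(s)$. We have $\|e^{-\theta\xi^2t}\|_{L^2(B)}\lesssim(1+t)^{-1/4}$ and $\|\Gamma(t)\|_{L^2(B)}\lesssim(1+t)^{-3/4}$. Taking the $L^2(B)$ norm of (18) and using (17),

$$
\|X(t)\|\lesssim\frac{E}{(1+t)^{1/4}}+\zeta(t)^2\int_0^t\frac{ds}{(1+t-s)^{3/4}(1+s)^{1/2}}\lesssim\frac{E+\zeta(t)^2}{(1+t)^{1/4}}. \tag{19}
$$

### Step 3. Higher derivatives

Let $\tilde h=1/\tilde\tau$, $(h^a,u^a)=(\bar h,\bar u)\circ\Psi^{-1}$ and $Y=(\eta,v)=(\tilde h-h^a,\tilde u-u^a)$. Then

$$
Y\circ\Psi=\Big(-\frac{V_1}{\bar\tau(\bar\tau+V_1)},\,V_2\Big),
$$

so $\|Y\|\simeq\|Z\|$ and $\|Y\|_{H^K}\simeq\|Z\|_{H^K}$.

Subtract the equations (4) for $(h^a,u^a)$ from those for $(\tilde h,\tilde u)$. The result is (5), with $\dot Y=DY$, $r=-\mathcal R$ and

$$
a=\tilde h^2,\qquad b=(\tilde h+h^a)u^a_x,\qquad d=\frac{\tilde h+h^a}{2F^2},\qquad\gamma=\Big(\frac{(u^a)^2}{\tilde hh^a},\,-\frac{\tilde u+u^a}{\tilde h}\Big).
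$$

These coefficients are uniformly bounded in $\mathcal M^K$, and $a,d$ are uniformly positive.

Locally in time, $Y\in L^2_t(H^K\times H^{K+1})$ and $DY\in L^2_t(H^K\times H^{K-1})$. Hence $[Y]_K^2$ is absolutely continuous, and translation invariance gives $\frac d{dt}[Y]_K^2=2[Y,DY]_K$. By Lemma 1 and (9),

$$
\frac d{dt}[Y]_K^2\le-\theta[Y]_K^2+C\|X\|^2 .
$$

Integrate, and recall that $\kappa,\omega$ are band-limited. We get

$$
n(t)^2\lesssim e^{-\theta t}E^2+\|X(t)\|^2+\int_0^te^{-\theta(t-s)}\|X(s)\|^2\,ds. \tag{20}
$$

### Step 4. Conclusion in $H^K$

By (19) and (20), there is $C_1$ such that $\zeta(0)\le C_1E$ and

$$
\zeta(t)\le C_1\big(E+\zeta(t)^2\big)
$$

as long as $n\le n_*$. Choose $\varepsilon$ so small that $4C_1^2E<1$ and $2C_1E<n_*$ for all $E\le2\varepsilon$. The continuous function $\zeta$ then never reaches $2C_1E$. By Section 4, the solution and the phase are global, and

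$$
\delta_{H^K}(\tilde U(t),\bar U)\le\|V(t)\|_{H^K}+\|\kappa(t)\|_{H^K}\lesssim n(t)\lesssim E(1+t)^{-1/4}.
$$

The uniqueness class $U^\flat+C_tH^K=\tilde U_0+C_tH^K$ does not depend on $E$ or $\Theta$, so neither does $\tilde U$. Letting $E\downarrow\delta_0$ proves the $H^K$ estimate, and with it the theorem of [RZ].

### Step 5. The $L^p$ rates

Let $\mu(t)=\|m(\cdot,t)\|_{L^1(B)}$. By Bloch inversion, $\|X\|_{L^\infty}\lesssim\mu\lesssim n$.

Since $R,Q$ are affine in $X_x$, their derivatives of order at most two are bounded pointwise by $C\sum_{i+j\le3}|\partial^iX|\,|\partial^jX|$. The Gagliardo–Nirenberg inequality then gives

$$
\|\mathcal N\|_{L^2(B)}\lesssim\|X\|_{L^\infty}\|X\|_{H^3}\lesssim\mu\,n .
$$

Integrate (18) over $B$. For $s\le t/2$ use (17) and $\|\Gamma(t)\|_{L^1(B)}\lesssim(1+t)^{-1}$. For $s\ge t/2$ use Cauchy–Schwarz. This gives

$$
\mu(t)\lesssim\frac E{(1+t)^{1/2}}+\int_0^{t/2}\frac{E^2\,ds}{(1+t-s)(1+s)^{1/2}}+\int_{t/2}^t\frac{E\,\mu(s)\,ds}{(1+t-s)^{3/4}(1+s)^{1/4}} .
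$$

So $\mu^*(t)=\sup_{s\le t}(1+s)^{1/2}\mu(s)$ satisfies $\mu^*\lesssim E+E\mu^*$. For small $\varepsilon$ it follows that $\|(V,\kappa)(t)\|_{L^\infty}\lesssim E(1+t)^{-1/2}$. Interpolating with the $L^2$ bound and letting $E\downarrow\delta_0$ completes the proof. ∎

## Appendix. Local existence

This is the classical contraction argument, included because the background is not constant. Work in the frame where $D=\partial_t$. There $U^\flat$ has bounded derivatives and, by (9) with $\psi=\psi_0$, solves (1) up to a residual $\mathcal R\in C_tH^K$.

For $T\le1$, let $v$ range over a ball of $\mathcal Y=C([0,T];H^K)\cap L^2(0,T;H^{K+1})$. Define

$$
u=u^\flat+v,\qquad\tau=\tilde\tau_0+\int_0^tu_x\,ds.
$$

Then $\tau-\tilde\tau_0=O(\sqrt T)$ in $\mathcal M^K$. Also $(\tau-\tau^\flat)_t=v_x-\mathcal R_1$, so $\tau-\tau^\flat$ is bounded in $C_tH^K$ and is $\sqrt T$-Lipschitz in $v$. The second equation of (1) becomes $v_t-\nu(\tilde\tau_0^{-2}v_x)_x=\mathcal F(v)$, where

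$$
\mathcal F(v)=\partial_x\Big(\nu(\tau^{-2}-\tilde\tau_0^{-2})v_x+\big(\tau^{-2}-(\tau^\flat)^{-2}\big)\big(\nu u^\flat_x-\tfrac1{2F^2}\big)\Big)-\tau u^2+\tau^\flat(u^\flat)^2-\mathcal R_2 .
$$

For small $T$, the map $\mathcal F$ from the ball to $L^2(0,T;H^{K-1})$ has size and Lipschitz constant $O(\sqrt T)$. The linear scalar parabolic equation on the left is solvable, and its standard energy estimate, with (2), gives

$$
\|v\|_{\mathcal Y}\le C\big(\|v(0)\|_{H^K}+\|\mathcal F\|_{L^2_tH^{K-1}}\big).
$$

The contraction principle therefore yields a solution. Its existence time depends only on an upper bound for $\|\tilde U_0-U^\flat\|_{H^K}+\|1/\tilde\tau_0\|_{L^\infty}$, which gives the continuation criterion.

Finally, the difference $(\sigma,v)$ of two solutions in $U^\flat+C_tH^K$ satisfies

$$
\frac d{dt}\|(\sigma,v)\|^2+\theta\|v_x\|^2\le C\|(\sigma,v)\|^2,
$$

which gives uniqueness.
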